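\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\length}{\ell}
\newcommand{\eh}{\operatorname{e}}
\newcommand{\mf}{\mathfrak}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\gr}{\operatorname{gr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short proof of the uniform Lech inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a Noetherian local ring of dimension $d\geq 2$ with $\eh(\widehat{R}_{\red})>1$. Ma and Smirnov showed that some $\varepsilon>0$ satisfies $\eh(I)\leq d!(\eh(R)-\varepsilon)\length(R/I)$ for every $\m$-primary ideal $I$. We give a short proof that uses only textbook facts about multiplicities and normalization, and that produces an explicit $\varepsilon$. The same argument yields their bound for integrally closed ideals with a fixed number of generators.
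\end{abstract}

\maketitle

\section{Introduction}

This note concerns the constant in the following bound of Lech \cite[Theorem 3]{Lech} for the multiplicity of an ideal in terms of its colength.

\begin{theorem}[Lech's inequality]
If $I$ is an $\m$-primary ideal in a $d$-dimensional Noetherian local ring $(R,\m)$, then
\[
\eh(I)\leq d!\eh(R)\length(R/I).
\]
\end{theorem}

The smallest number that can take the place of $\eh(R)$ here appears in Mumford's work on the stability of projective varieties \cite{Mumford}, and is now called the Lech--Mumford constant \cite{MS25}. Huneke, Ma, Quy, and Smirnov conjectured that $\eh(R)$ can be lowered for ideals of large colength exactly when $\eh(\widehat{R}_{\red})>1$, and proved this for rings containing a field \cite{HMQS}. Ma and Smirnov completed the proof of that conjecture with the following result \cite[Theorem 3]{MS}. Our purpose is to prove it by a short direct argument.

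\begin{theorem}[=Theorem~\ref{theorem: uniform}]
\label{theorem: intro}
For every Noetherian local ring $(R,\m)$ with $d=\dim R\geq 2$ and $\eh(\widehat{R}_{\red})>1$, there is an $\varepsilon>0$ such that all $\m$-primary ideals $I$ satisfy
\[
\eh(I)\leq d!(\eh(R)-\varepsilon)\length(R/I).
\]
\end{theorem}

Our proof gives the value $\varepsilon=(\eh(\widehat{R}_{\red})-1)/(4\delta)$, where $\delta$ is the delta invariant of the reduced generic curve section of $\widehat{R}$. The factor $1/\delta$ has the right order of magnitude, see Example~\ref{example: order}.

We know of two earlier proofs in this generality, both in \cite{MS}. They follow \cite{HMQS} in cutting $R$ down to a curve $S$, and their hard case is that of an ideal whose image in $S$ has small colength. The first proof degenerates twice to an associated graded ring, bounds the number of generators of the resulting ideal, and applies a consequence of Hanes' theorem on Hilbert--Kunz multiplicity \cite{Hanes}, which in characteristic zero requires reduction modulo $p$. The second \cite[Remark 19]{MS} uses the theory of $\m$-full ideals and repeats Hanes' argument with a substitute for Frobenius powers.

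We need none of these tools, and we do not separate small from large colength. We bound $\eh(I)$ by the multiplicities of the images of the colon ideals $I:z^i$ modulo a parameter $z$. The new step is to apply this bound, in dimension two, \emph{to $I^2$ instead of $I$}. Products of two different images then appear, and they save enough to absorb an additive error on the curve (Theorem~\ref{theorem: dim 2}). What is left is a pair of elementary estimates in dimension one.

The other ingredients are known in some form, and we include their proofs. Lemma~\ref{lemma: Mumford} is due to Mumford for $T$-homogeneous ideals of $R[T]$ \cite[proof of Lemma 3.6]{Mumford}, and \cite[Lemma 5.1]{HMQS} is a one-step version of it. The idea of multiplying pieces taken from two distant levels also goes back to Mumford \cite[\S 4]{Mumford}. Lemma~\ref{lemma: Bertini} is a variant of \cite[Lemma 10]{MS}, whose argument is credited there to Ulrich, and Lemma~\ref{lemma: curve} is an effective form of the one-dimensional results of \cite{HMQS}. The intervals on which the images of the colon ideals are constant occur in \cite[proof of Theorem 17]{MS}. Chen and Liu \cite{CL} recently analyzed these intervals by means of ultraproducts, obtaining finer bounds for ideals of large colength under additional hypotheses on $R$.

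The same step also gives the second main result of \cite{MS}, with a constant that does not depend on the dimension.

\begin{theorem}[see Corollary~\ref{cor: generators}]
In a Noetherian local ring $(R,\m)$ of dimension $d\geq 2$, every integrally closed $\m$-primary ideal $I$ with at most $N$ generators satisfies
\[
\eh(I)\leq d!\left(1-\frac{1}{4N+1}\right)\eh(R)\length(R/I).
\]
\end{theorem}

\section{Preliminaries}

All rings are commutative and Noetherian. Let $(R,\m)$ be a local ring of dimension $d$. For an ideal $I$ of finite colength and a finitely generated module $M$, put
\[
\eh(I,M)=\lim_{n\to\infty}\frac{d!\,\length(M/I^nM)}{n^d}.
\]
We abbreviate $\eh(I,R)$ to $\eh(I)$, and $\eh(\m)$ to $\eh(R)$. We allow $I$ to be the unit ideal $(1)$, whose multiplicity is $0$. For a finite set $t$ of indeterminates, $R(t)$ denotes $R[t]_{\m R[t]}$.

\begin{remark}\label{remark: facts}
The proof of Theorem~\ref{theorem: intro} relies only on the following standard facts. See \cite[Chapters 8 and 11]{HS} for (1)--(4).
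\begin{enumerate}
\item The function $\eh(I,-)$ is additive on short exact sequences and vanishes on modules of dimension less than $d$. We have $\eh(I^n,M)=n^d\eh(I,M)$, and $\eh(J,M)\leq\eh(I,M)$ if $I\subseteq J$.
\item Passing to $\widehat{R}$ or to $R(t)$ preserves dimension, colengths, and multiplicities.
\item If $d=1$, then $\eh(JK)\leq\eh(J)+\eh(K)$. (Pass to $R(t)$, choose principal reductions $(x)$ of $J$ and $(y)$ of $K$, and use $\length(R/(x^ny^n))\leq\length(R/(x^n))+\length(R/(y^n))$.)
\item Suppose that $d\geq 2$ and that the class of $z\in\m$ in $\m/\m^2$ lies in no associated prime of $\gr_{\m}(R)$, except possibly the irrelevant ideal. Then $z$ is superficial, $\dim R/zR=d-1$, and $\eh(R/zR)=\eh(R)$.
\item A reduced ring essentially of finite type over a complete local ring has module-finite normalization (Nagata, see \cite[\S 31]{Matsumura}).
\end{enumerate}
\end{remark}

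\begin{definition}\label{def: generic}
Let $d\geq 2$ and $\m=(x_1,\dots,x_n)$. The \emph{generic hyperplane section} of $R$ is
\[
R'=R(t_1,\dots,t_n)/(z),\qquad z=t_1x_1+\cdots+t_nx_n.
\]
Performing this operation $d-1$ times gives the \emph{generic curve section}
\[
S=\widetilde{R}/(z_1,\dots,z_{d-1}),\qquad \widetilde{R}=R(t_{ij}),\quad z_i=\textstyle\sum_j t_{ij}x_j.
\]
\end{definition}

\subsection*{Slices of an ideal}
Fix an element $z\in\m$ and write $\overline{R}=R/zR$. The \emph{slices} of an $\m$-primary ideal $I$ with respect to $z$ are the ideals
\[
I_i=(I:z^i)\overline{R},\qquad i\geq 0.
\]
They form an ascending chain that starts at $I_0=I\overline{R}$, and $I_i=(1)$ exactly when $z^i\in I$. Thus the sums over $i$ below are finite.

\begin{lemma}\label{lemma: slices}
For $\m$-primary ideals $I$ and $J$ we have
\begin{enumerate}
\item $\length(R/I)=\sum_{i\geq 0}\length(\overline{R}/I_i)$;
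\item $I_aJ_b\subseteq (IJ)_j$ whenever $j\geq a+b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), add up lengths in the exact sequences
\[
0\to R/(I:z^{i+1})\xrightarrow{\ z\ }R/(I:z^i)\to\overline{R}/I_i\to 0.
\]
For (2), note that $uz^a\in I$ and $vz^b\in J$ imply $uvz^{j}\in IJ$.
\end{proof}

\section{Main Results}

We first prove three short lemmas.

\begin{lemma}\label{lemma: Mumford}
Let $(R,\m)$ be a local ring of dimension $d\geq 2$, and let $z\in\m$ satisfy $\dim R/zR=d-1$. For every $\m$-primary ideal $I$,
\[
\eh(I)\leq d\sum_{i\geq 0}\eh(I_i).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma: slices}(2), the slice $(I^n)_j$ contains $(I_i)^n$ for each of the $n$ indices $j$ with $ni\leq j<n(i+1)$. Hence Lemma~\ref{lemma: slices}(1), applied to $I^n$, gives
\[
\length(R/I^n)\leq n\sum_{i\geq 0}\length\bigl(\overline{R}/(I_i)^n\bigr).
\]
Multiply by $d!/n^d$ and let $n\to\infty$.
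\end{proof}

\begin{lemma}\label{lemma: Bertini}
The generic curve section $S$ of a local ring $(R,\m)$ of dimension $d\geq 2$ satisfies $\dim S=1$, $\eh(S)=\eh(R)$, and $\eh(S_{\red})=\eh(R_{\red})$.
\end{lemma}

\begin{proof}
It suffices to show that the generic hyperplane section $R'$ has dimension $d-1$ and satisfies the same two equalities.

The associated graded ring of $R(t)$ is a localization of $\gr_{\m}(R)[t]$, so its associated primes are extended from $\gr_{\m}(R)$. If an extended prime contains the class of $z=\sum t_jx_j$, then it contains the class of every $x_j$, so it is the irrelevant ideal. By Remark~\ref{remark: facts}(2) and (4), $\dim R'=d-1$ and $\eh(R')=\eh(R)$.

For the same reason, $A=R_{\red}(t)/(z)$ has dimension $d-1\geq 1$ and multiplicity $\eh(R_{\red})$. After inverting $x_j$ we can solve $z=0$ for $t_j$, so $A[1/x_j]$ is a localization of a polynomial ring over $R_{\red}$ and is reduced. As this holds for every $j$, the nilradical of $A$ has finite length, and therefore $\eh(A_{\red})=\eh(A)=\eh(R_{\red})$. Finally, $A_{\red}=R'_{\red}$, because $A$ is the quotient of $R'$ by a nilpotent ideal.
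\end{proof}

\begin{lemma}\label{lemma: curve}
Let $(S,\m)$ be a one-dimensional local ring, let $J$ be an $\m$-primary ideal, and put $\lambda=\length(S/J)$.
\begin{enumerate}
\item We have $\eh(J)\leq\eh(S)\lambda$.
\item If the normalization $V$ of $S_{\red}$ is module-finite and $\delta=\length_S(V/S_{\red})$, then
\[
\eh(J)\leq\bigl(\eh(S)-\eh(S_{\red})+1\bigr)\lambda+\delta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\m^\lambda\subseteq J$, every finitely generated module $M$ satisfies $\eh(J,M)\leq\eh(\m,M)\lambda$. Taking $M=S$ gives (1). Taking for $M$ the nilradical $\mf n$ of $S$ gives
\[
\eh(J,\mf n)\leq\bigl(\eh(S)-\eh(S_{\red})\bigr)\lambda.
\]
The ring $V$ is a finite product of semilocal Dedekind domains, so $JV$ is generated by a nonzerodivisor and $\eh(J,V)=\length(V/JV)$. The finite module $V/S_{\red}$ vanishes at the minimal primes, so it has finite length. Therefore
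\[
\eh(J,S_{\red})=\eh(J,V)=\length(V/JV)\leq\length(V/JS_{\red})\leq\delta+\lambda.
\]
Adding the two displayed inequalities proves (2).
\end{proof}

The next theorem is the key step. It says that an additive error of $c/4$ on a curve disappears when we pass to the surface.

\begin{theorem}\label{theorem: dim 2}
Let $(R,\m)$ be a two-dimensional local ring, and let $S=R/zR$ have dimension one. Let $I$ be an $\m$-primary ideal and let $c>0$. Assume that
\begin{equation}\label{eq: hypothesis}
\eh(J)\leq c\left(\length(S/J)+\tfrac14\right)\quad\text{for every ideal $J$ of $S$ containing $IS$.}
\end{equation}
Then $\eh(I)\leq 2c\,\length(R/I)$.
\end{theorem}

\begin{proof}
Take slices with respect to $z$ and put $\lambda_i=\length(S/I_i)$. Every $I_i$ contains $IS$, so \eqref{eq: hypothesis} applies to it. Let $m$ be the least integer with $z^m\in I$, and cut the set of integers in $[0,m)$ into maximal intervals $[a,b)$ on which $I_i$ is constant.

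Fix one such interval. We have $I_a\subsetneq I_b$, also when $b=m$, so $\lambda_b\leq\lambda_a-1$. By Lemma~\ref{lemma: slices}(2), the slice $(I^2)_j$ contains $I_aI_a$ when $j\geq 2a$, and contains $I_aI_b$ when $j\geq a+b$. Remark~\ref{remark: facts}(3) and \eqref{eq: hypothesis} now give
\begin{align*}
\eh\bigl((I^2)_j\bigr)&\leq\eh(I_a)+\eh(I_a)\leq c\left(2\lambda_a+\tfrac12\right)&&\text{for }2a\leq j<a+b,\\
\eh\bigl((I^2)_j\bigr)&\leq\eh(I_a)+\eh(I_b)\leq c\left(2\lambda_a-\tfrac12\right)&&\text{for }a+b\leq j<2b.
\end{align*}
Each of the two ranges contains $b-a$ indices, so the errors cancel:
\[
\sum_{2a\leq j<2b}\eh\bigl((I^2)_j\bigr)\leq 4c(b-a)\lambda_a=4c\sum_{a\leq i<b}\lambda_i.
\]
The intervals $[2a,2b)$ partition $[0,2m)$, and $(I^2)_j=(1)$ for $j\geq 2m$. Applying Lemma~\ref{lemma: Mumford} to $I^2$ and then Lemma~\ref{lemma: slices}(1) to $I$, we obtain
\[
4\eh(I)=\eh(I^2)\leq 2\sum_{j\geq 0}\eh\bigl((I^2)_j\bigr)\leq 8c\sum_{i\geq 0}\lambda_i=8c\,\length(R/I).\qedhere
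\]
\end{proof}

\begin{corollary}\label{cor: dim d}
Let $(R,\m)$ be a local ring of dimension $d\geq 2$, and let $S=R/(z_1,\dots,z_{d-1})$ have dimension one. If an $\m$-primary ideal $I$ and a number $c>0$ satisfy \eqref{eq: hypothesis}, then $\eh(I)\leq d!\,c\,\length(R/I)$.
\end{corollary}

\begin{proof}
We induct on $d$, the case $d=2$ being Theorem~\ref{theorem: dim 2}. For $d>2$, take slices with respect to $z_1$. The ring $\overline{R}=R/z_1R$ has dimension $d-1$. Since $I_iS\supseteq IS$, the induction hypothesis applies to every proper slice $I_i$. By Lemmas~\ref{lemma: Mumford} and~\ref{lemma: slices}(1),
\[
\eh(I)\leq d\sum_{i\geq 0}\eh(I_i)\leq d\,(d-1)!\,c\sum_{i\geq 0}\length(\overline{R}/I_i)=d!\,c\,\length(R/I).\qedhere
\]
\end{proof}

The main theorem now follows by averaging the two estimates of Lemma~\ref{lemma: curve}.

\begin{theorem}[Uniform Lech inequality]\label{theorem: uniform}
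Let $(R,\m)$ be a local ring with $d=\dim R\geq 2$ and $r=\eh(\widehat{R}_{\red})>1$. Let $S$ be the generic curve section of $\widehat{R}$, let $V$ be the normalization of $S_{\red}$, and put $\delta=\length_S(V/S_{\red})$. Then $1\leq\delta<\infty$, and all $\m$-primary ideals $I$ satisfy
\[
\eh(I)\leq d!\left(\eh(R)-\frac{r-1}{4\delta}\right)\length(R/I).
\]
\end{theorem}

\begin{proof}
By Remark~\ref{remark: facts}(2) we may assume that $R$ is complete. Lemma~\ref{lemma: Bertini} gives $\dim S=1$, $\eh(S)=\eh(R)$, and $\eh(S_{\red})=r$. By Remark~\ref{remark: facts}(5), $V$ is module-finite, so $\delta<\infty$. Also $\delta\geq 1$, since otherwise $S_{\red}$ would be a discrete valuation ring and $r$ would be $1$.

Put $\theta=1/(4\delta)$ and $c=\eh(R)-\theta(r-1)$. As $\theta<1$ and $r\leq\eh(R)$, we have $c\geq 1$. Let $J$ be a proper ideal of $S$ of finite colength $\lambda$. Adding inequalities (1) and (2) of Lemma~\ref{lemma: curve} with weights $1-\theta$ and $\theta$ yields
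\[
\eh(J)\leq c\lambda+\theta\delta=c\lambda+\tfrac14\leq c\left(\lambda+\tfrac14\right).
\]
Thus \eqref{eq: hypothesis} holds for every $I$, the case $J=(1)$ being trivial. Apply Corollary~\ref{cor: dim d} to the ideal $I\widetilde{R}$ in the ring $\widetilde{R}$ of Definition~\ref{def: generic}. This ideal has the same multiplicity and colength as $I$, so $\eh(I)\leq d!\,c\,\length(R/I)$.
\end{proof}

\begin{example}\label{example: order}
Let $k$ be a field and let $R=k[[x,y_1,\dots,y_d]]/(x(x-y_1^n))$, so that $\eh(R)=r=2$. The generic curve section is $Q/(x(x-y_1^n))$, where $Q$ is a regular local ring with regular system of parameters $x,y_1$. It has two regular branches, and $\delta=\length(Q/(x,y_1^n))=n$. Theorem~\ref{theorem: uniform} therefore gives $\varepsilon=1/(4n)$.

On the other hand, $I=(x)+(y_1,\dots,y_d)^n$ has colength $\binom{n+d-1}{d}$, and it has multiplicity $n^d$ on each of the two components of $R$. Hence
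\[
\frac{\eh(I)}{d!\,\length(R/I)}=2\prod_{i=0}^{d-1}\frac{n}{n+i}\geq 2-\frac{d(d-1)}{n}.
\]
So no $\varepsilon$ larger than $d(d-1)/\delta$ works for this ring.
\end{example}

\subsection{Ideals with a fixed number of generators}
With the notation of Definition~\ref{def: generic}, an ideal $I$ is called \emph{$\m$-full} if $\m IR(t):z=IR(t)$, see \cite{Watanabe}. In positive dimension, every integrally closed $\m$-primary ideal is $\m$-full \cite[Theorem 2.4]{Goto}. The following consequence of Corollary~\ref{cor: dim d} thus recovers \cite[Theorem 4]{MS}.

\begin{corollary}\label{cor: generators}
Let $(R,\m)$ be a local ring of dimension $d\geq 2$. If $I$ is an $\m$-primary $\m$-full ideal with at most $N$ generators, then
\[
\eh(I)\leq d!\left(1-\frac{1}{4N+1}\right)\eh(R)\length(R/I).
\]
\end{corollary}

\begin{proof}
Multiplication by $z$ on the finite length module $R(t)/\m IR(t)$ has kernel $IR(t)/\m IR(t)$, whose length is at most $N$. The cokernel has the same length and maps onto $R'/IR'$. Hence the generic curve section $S$ satisfies $\length(S/IS)\leq\length(R'/IR')\leq N$. A proper ideal $J\supseteq IS$ of $S$ then has colength $\lambda\leq N$, and Lemmas~\ref{lemma: Bertini} and~\ref{lemma: curve}(1) give
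\[
\eh(J)\leq\eh(R)\lambda\leq\frac{4N}{4N+1}\eh(R)\left(\lambda+\tfrac14\right).
\]
Apply Corollary~\ref{cor: dim d} to $I\widetilde{R}$ with $c=\frac{4N}{4N+1}\eh(R)$.
\end{proof}

\end{document}
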